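\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\Sym}{\operatorname{\mathsf{Sym}}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\disc}{\operatorname{disc}}
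\newcommand{\var}{\operatorname{var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\p}{\partial}

\begin{document}
\title[Poisson homology of symmetric powers]{Growth of the zeroth Poisson
homology of symmetric powers of Gorenstein surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $X$ be a normal Gorenstein surface singularity, with the Poisson
bracket given by a generator of its canonical module. We prove that
$\log\dim\HP_0(S^nX)\sim\pi\sqrt{2cn/3}$, where $c$ is a positive rational
number determined by a general projection of $X$ to the plane. We do not
assume that $X$ is quasihomogeneous, a complete intersection, or
smoothable. For quasihomogeneous hypersurfaces, a theorem of Etingof and
Schedler shows that $c$ is the Milnor number. If the projectivized tangent
cone is a smooth curve of genus $g$ and degree $k$, we find
$c=(2g-1+k)^2/(k-1)$. For example, the intersection of two quadrics in
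$\C^4$ has Milnor number $7$ and $c=25/3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main result}
Let $(X,o)$ be a singular germ of a normal Gorenstein complex surface, and
let $(A,\m)$ be its completed local ring. A generator $\omega$ of the
canonical module defines a Poisson bracket on $A$ by
$df\wedge dg=\{f,g\}\omega$. Every Poisson structure on a normal surface
germ which is nondegenerate away from $o$ arises in this way.

Let $\HP_0(S^nX)$ be the quotient of the completed local ring of the
symmetric power $S^nX$ at $n\cdot o$ by the closed span of the brackets,
and put
\[
h_n:=\dim\HP_0(S^nX).
\]
If $X$ comes from a quasihomogeneous affine surface with a homogeneous
bracket, this is the usual zeroth Poisson homology of the symmetric power
of that surface.

For quasihomogeneous hypersurfaces in $\C^3$, Etingof and Schedler
\cite{ES1} proved that $\bigoplus_n\HP_0(S^nX)^*$ is a free commutative
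algebra with $\mu$ generators in each positive degree, where $\mu$ is the
Milnor number. In that case
\begin{equation}\label{esfla}
\sum_{n\ge0}h_ns^n=\prod_{q\ge1}(1-s^q)^{-\mu},
\end{equation}
and so $\log h_n\sim\pi\sqrt{2\mu n/3}$ by the Hardy--Ramanujan
asymptotics. We determine the growth of $h_n$ with both of their
hypotheses removed.

\begin{theorem}\label{mt}
For every normal Gorenstein surface singularity $X$ there is a positive
rational number $c(X)$, independent of $\omega$, such that
\[
\lim_{n\to\infty}\frac{\log h_n}{\sqrt n}=\pi\sqrt{\frac{2c(X)}{3}}.
\]
\end{theorem}

Thus $c(X)$ takes the place of the number of generators in each degree. A
general formula for it is given in Theorem \ref{mtt} below. It can be
evaluated in the following class, which contains singularities of
arbitrarily large embedding dimension.

\begin{theorem}\label{conethm}
Suppose that $\operatorname{Proj}\gr_\m A$ is a smooth curve of genus $g$
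and degree $k$. Then
\[
c(X)=\frac{(2g-1+k)^2}{k-1}.
\]
\end{theorem}

For a plane curve this is $(k-1)^3=\mu$, as \eqref{esfla} requires. For
cones over elliptic normal curves of degrees $3,4,5,6$ it is
$8,\frac{25}3,9,\frac{49}5$. For the cone over a nonhyperelliptic canonical
curve it is $(4g-3)^2/(2g-3)$.

\subsection{Complete intersections and a question of Etingof and Schedler}
Finite-dimensionality of $\HP_0$ holds for all affine Poisson varieties
with finitely many symplectic leaves \cite{ES2}. The analogue of
\eqref{esfla} for smooth symplectic varieties was proved in \cite{ES3}.
For complete intersection singularities one has $h_1=\mu$ \cite{ES4,ES5},
and it was asked in \cite[\S7.5]{ES4} and \cite[\S1.4]{ES5} whether
\eqref{esfla} extends to them. In the homogeneous case,
Theorem \ref{conethm} measures the discrepancy.

\begin{corollary}\label{cicor}
Let $X\subset\C^{p+2}$ be a homogeneous complete intersection surface with
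an isolated singularity, defined by equations of degrees
$k_1,\dots,k_p\ge2$. Let $k=\prod k_i$, and let $e_1,e_2$ be the first two
elementary symmetric functions of the numbers $k_i-1$. Then
\[
c(X)-\mu=k\Bigl(\frac{e_1^2}{k-1}+e_2-e_1\Bigr).
\]
If $p\ge2$, this is positive. Hence, for some $\epsilon>0$ and all large
$n$, the number $h_n$ exceeds the value predicted by \eqref{esfla} by a
factor of at least $e^{\epsilon\sqrt n}$.
\end{corollary}

\begin{remark}
Our results are asymptotic. We do not obtain a closed formula for the
individual $h_n$, or for the weight grading when there is one. The examples
with $c(X)\notin\mathbb Z$ show that \eqref{esfla} cannot be repaired by
substituting another integer for $\mu$.
\end{remark}

\subsection{Invariant polynomials and quasi-invariants}\label{ss:qi}
Let $A^\vee:=\bigcup_N(A/\m^N)^*$. Derivations of $A$ preserve $\m$,
because $o$ is an isolated singular point \cite{Se}. So
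$\{A,A\}\subseteq\m$, each $\m^N$ is a Lie ideal, and the Lie algebra $A$
acts on the algebra $\Sym A^\vee$ of polynomial functions on $A$. By
\cite[\S1.3]{ES1}, whose argument applies to any Poisson algebra,
\[
\bigoplus_{n\ge0}\HP_0(S^nX)^*\cong(\Sym A^\vee)^A,
\]
where the duals are continuous. Thus $h_n$ is the dimension of the space of
invariant polynomials of degree $n$. Multiplication by the invariant
$f\mapsto f(o)$ shows that $h_n\le h_{n+1}$.

Call $x,y\in\m$ an \emph{admissible pair} if they form a system of
parameters and $A/xA$ is reduced. Then $A$ is finite over $O:=\C[[x,y]]$,
and $\p_x,\p_y$ extend to its fraction field. With $\delta:=\{x,y\}$, we
have $\{x,-\}=\delta\p_y$ and $\{y,-\}=-\delta\p_x$. Set
\[
E_0:=\delta^{-1}A,\qquad
E_q:=\{H\in A\mid \p_x^i\p_y^jH\in A\text{ whenever }i+j<q\}\quad(q\ge1).
\]
By analogy with \cite{CV}, we call the elements of $E_q$
\emph{quasi-invariants}. Define
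\[
d_q:=\dim E_0/(\p_x^qE_q+\p_yA).
\]
These numbers depend only on the finite map $(x,y)$, and not on $\omega$.

\begin{theorem}\label{linthm}
For every admissible pair there is a rational number $c(x,y)>0$ such that
$d_q=c(x,y)\,q+O(1)$.
\end{theorem}

The main technical result of the paper is the following.

\begin{theorem}\label{mtt}
\begin{enumerate}
\item[(i)] For every admissible pair we have, coefficient by coefficient,
\[
\sum_{n\ge0}h_ns^n\le(1-s)^{-2}\prod_{q\ge1}(1-s^q)^{-(d_q-d_{q-1})}.
\]
Consequently $\log h_n\le\pi\sqrt{2c(x,y)n/3}+O(\log n)$.
\item[(ii)] Suppose that $X$ is not Kleinian. Let $K$ be large, let $U$ be
a linear complement to $\m^K$ in $\m$, and let $x,y\in U$ be very general.
Then $(x,y)$ is admissible, and
$\log h_n\ge\pi\sqrt{2c(x,y)n/3}-o(\sqrt n)$.
\end{enumerate}
\end{theorem}

Here ``very general'' means outside a countable union of proper
subvarieties of $U\times U$. If $X$ is not Kleinian, Theorem \ref{mt}
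follows with $c(X)=c(x,y)$. If $X=\C^2/G$ is Kleinian, the equivariant
Darboux theorem puts $\omega$ in standard form, and \eqref{esfla} gives
Theorem \ref{mt} with $c(X)=\mu$.

The idea of studying invariants along the pencil $\alpha x+\beta y$, and of
describing the resulting bundle on $\PP^1$ by functions with regular
derivatives, is taken from \cite[\S\S1.4, 2]{ES1}. There these functions are
found explicitly from the equation of $X$. In general we have neither an
equation nor a smoothing, and the main difficulty is to produce invariants.
We first linearize the Hamiltonian action using the Gauss--Manin connection
\cite{Br}, in the spirit of isochore deformation theory \cite{Ga}. This
leaves a problem about sections of symmetric products of sheaves on
$\PP(U)$, which we solve with a law of large numbers and an inequality for
$h^0-h^1$. That step is modeled on Demailly's construction of jet
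differentials \cite{De}; see \cite{Ca} for an algebraic version of his
method.

Throughout, $C$ denotes a positive integer which may change from one
occurrence to the next and does not depend on the indices $n,q,N$.

\section{Proof of Theorem \ref{linthm}}
\subsection{Quasi-invariants and covariants}\label{ss:basic}
Fix an admissible pair. The arguments of this subsection remain valid after
any extension of the ground field. The ring $A$ is Cohen--Macaulay, so it
is free over $O$, say of rank $k$. Let $\Delta\in O$ be a reduced equation
of the branch curve. Since $A/xA$ is reduced, $x\nmid\Delta$, and hence
$\Delta$ and $\Delta_y$ are coprime.

The completion of $O$ at a prime factor of $\Delta$ is $F[[\Delta]]$, with
$F$ finite over $\C((x))$. After enlarging $F$, the corresponding
completion of $A$ is a product of rings $F[[t]]$ with $t^e=\Delta$. On each
of them $\delta$ has order $e-1$, we have $\p_y=\Delta_y\p_\Delta$, and
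$\p_x-\Delta_x\p_\Delta$ acts through a derivation of $F$. As $A$ is
normal, $E_q$ consists of the elements of $A[\Delta^{-1}]$ whose expansion
in each such factor lies in
\begin{equation}\label{local}
F[[\Delta]]+t^{e(q-1)+1}F[[t]].
\end{equation}

\begin{lemma}\label{elem}
\begin{enumerate}
\item[(i)] $E_q$ is a free $O$-module of rank $k$. We have
$\Delta E_q\subseteq E_{q+1}\subseteq E_q$, and $\p_x,\p_y$ map $E_{q+1}$
to $E_q$. If $H\in A$ and $\p_yH\in E_q$, then $H\in E_{q+1}$.
\item[(ii)] Let $\bar E_q:=E_q/E_{q+1}$. The map
$\p_y:\bar E_{q+1}\to\bar E_q$ is $O$-linear and injective, and its
cokernel has dimension at most $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{local}, $E_q$ is reflexive, hence free. The other statements in
(i), and the injectivity in (ii), are read off from \eqref{local}.
Linearity follows from the Leibniz rule. The module $\bar E_q$ is killed by
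$\Delta$ and has no $x$-torsion, so it is free of finite rank over
$\C[[x]]$. Its endomorphism $H\mapsto\p_y(\Delta H)$ has eigenvalues
$(q+i/e)\Delta_y$, $0<i<e$, in the factors above. So its determinant is
nonzero, of $x$-adic order independent of $q$. This order bounds the
dimension of the cokernel.
\end{proof}

Put $Y:=E_0/\p_yA$. Multiplication by $\delta$ identifies $Y$ with
$A/\{x,A\}$, the Brieskorn lattice of the function $x$.

\begin{lemma}\label{ylem}
$Y$ is a nonzero free $\C[[x]]$-module of finite rank, and
$\m^{CN}\subseteq x^NA+\{x,A\}$ for all $N$.
\end{lemma}
\begin{proof}
The derivation $\{x,-\}$ of $A/xA$ is nonzero on each branch. So its kernel
is $\C$, and integrating on the normalization and using the conductor gives
$\m^{N+C}\subseteq\{x,\m^N\}+(xA\cap\m^N)$. By the Artin--Rees lemma,
$\m^{N+C}\subseteq\{x,A\}+x\m^N$ with a larger $C$. Iteration gives the
stated inclusion. In particular $Y/xY$ is finite-dimensional, so $Y$ is
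finitely generated by completeness. If $xa=\{x,h\}$, then $h\in\C+xh'$ for
some $h'$, and $a=\{x,h'\}$. So $Y$ is torsion-free. Finally,
$1\notin\{x,A\}$.
\end{proof}

\begin{lemma}\label{poinc}
If $a,h\in A$ and $\p_xa=\p_yh$, then $h=\p_xH$ and $a=\p_yH$ for some
$H\in A$.
\end{lemma}
\begin{proof}
Take a resolution with simple normal crossing exceptional divisor $D$. The
closed form $h\,dx+a\,dy$ is a section of $\Omega^1(\log D)(-D)$. The
formal completion of $\Omega^\bullet(\log D)(-D)$ along $D$ is an acyclic
complex of sheaves. Indeed, it is filtered by complexes
$\Omega^\bullet(\log D)(-D')|_{D_i}$ with $D'\ge D$, and on these a
multiple of the residue along $D_i$ is a contracting homotopy. So our form
has unique local primitives vanishing on $D$. By the theorem on formal
functions, they glue to an element of $A$.
\end{proof}

Let $\Lambda_q\subseteq Y$ be the image of $E_q$, and let
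$\ell_q:=\dim Y/\Lambda_q$. By Lemma \ref{elem},
$\Lambda_q/\Lambda_{q+1}=\bar E_q/\p_y\bar E_{q+1}$. Therefore
\begin{equation}\label{lq}
x^C\Lambda_q\subseteq\Lambda_{q+1},\qquad
\ell_q=\dim\bar E_0/\p_y^q\bar E_q.
\end{equation}
By Lemma \ref{elem}(i), $\p_x$ induces a map $\nabla:\Lambda_1\to Y$ with
$\nabla\Lambda_{q+1}\subseteq\Lambda_q$. It extends to a connection on
$Y[x^{-1}]$, and $d_q=\dim Y/\nabla^q\Lambda_q$.

\begin{lemma}\label{nablem}
For all large $N$ and all $q$, we have $\nabla^q(x^NY)\supseteq x^{N+Cq}Y$.
Moreover, $d_q$ is finite and $d_q-\ell_q=q(d_1-\ell_1)$.
\end{lemma}
\begin{proof}
By the cyclic vector lemma, the system $\nabla u=v$ is transformed, by
fixed differential operators, into a scalar equation $Pu_1=v_1$ over
$\C((x))$. There are an integer $a$ and a nonzero polynomial $\chi$ with
$Px^N=\chi(N)x^{N+a}+O(x^{N+a+1})$. So $P$ maps $x^N\C[[x]]$ onto
$x^{N+a}\C[[x]]$ for large $N$. This proves the first statement for $q=1$,
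and hence for all $q$.

By Lemma \ref{poinc}, $\nabla:\Lambda_1\to Y$ is injective, and we have
just seen that its cokernel is finite-dimensional. So applying $\nabla$ to
a subspace of $\Lambda_1$ increases its codimension in $Y$ by $d_1-\ell_1$.
\end{proof}

A \emph{covariant} of the pencil is a homogeneous polynomial
$\phi(\alpha,\beta)$ with coefficients in $A^\vee$ which annihilates
$\{\alpha x+\beta y,A\}$ for all $\alpha,\beta$. The next lemma is a dual
form of the calculation in \cite[\S2]{ES1}.

\begin{lemma}\label{covlem}
The values $\phi(1,0)$ of the covariants of degree $q-1$ form the
annihilator of $\delta(\p_x^qE_q+\p_yA)$, a space of dimension $d_q$.
\end{lemma}
\begin{proof}
The polynomial $\sum_{0\le i<q}\phi_i\alpha^{q-1-i}\beta^i$ is a covariant
exactly when $(\phi_i)$ kills the image of
\[
A^{q+1}\to A^q,\qquad
(f_0,\dots,f_q)\mapsto(\delta\p_yf_i-\delta\p_xf_{i+1})_{0\le i<q}.
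\]
This image is closed, by linear compactness. So $\phi_0$ extends to a
covariant if and only if it kills $\delta(\p_yf_0-\p_xf_1)$ whenever
$\p_yf_i=\p_xf_{i+1}$ for $1\le i<q$. By repeated use of Lemma \ref{poinc},
the solutions of these equations are $f_i=\p_x^{q-i}\p_y^{i-1}H$ for
$i\ge1$, with $H\in E_q$.
\end{proof}

\subsection{A Wronskian lemma}
The following is a variant of the saturation argument of G\'erard and
Levelt \cite{GL}. Let $F$ be a finitely generated extension of $\C$. Let
$\p_1,\dots,\p_m$ be the partial derivatives with respect to a
transcendence basis, acting coefficientwise on $F((w))$.

\begin{lemma}\label{wronsk}
Let $v\in F((w))^k$, and let $M$ be the $F[[w]]$-span of the derivatives of
$v$ of order less than $k$ with respect to the $\p_i$.
\begin{enumerate}
\item[(i)] $M$ is spanned by vectors in $\C((w))^k$.
\item[(ii)] If $w\p_w$ is added to the list of derivations, then $M$ is
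spanned by vectors $w^n\gamma$ with $\gamma\in\C^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that $d$ linearly independent elements of a function field over $\C$
have a nonzero generalized Wronskian formed from derivatives of order less
than $d$.

(i) Intersect the $\C((w))$-span of the coordinates of $v$ with $F[[w]]$,
and take a $\C[[w]]$-basis $g_1,\dots,g_d$ of the result. Then $d\le k$,
and $v=\sum g_i\gamma_i$ with $\gamma_i\in\C((w))^k$. The constant terms of
the $g_i$ are linearly independent over $\C$, so some generalized Wronskian
of the $g_i$ is a unit. Thus $M$ is spanned by the $\gamma_i$.

(ii) Write $v=\sum_{i\le d}g_i\gamma_i$ with $\gamma_i\in\C^k$, where the
leading terms $c_iw^{n_i}\in F(w)$ of the $g_i$ are linearly independent
over $\C$. Then some generalized Wronskian has order exactly $\sum n_i$,
and $M$ is spanned by the $w^{n_i}\gamma_i$.
\end{proof}

\subsection{Linear growth}
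We now show that $\ell_q$ is a rational multiple of $q$, up to $O(1)$. Let
$\mathbb K$ be a Galois closure of $\operatorname{Frac}A$ over
$\operatorname{Frac}O$. For $H\in\operatorname{Frac}A$, write
$\vec H\in\mathbb K^k$ for the vector of its conjugates. Let $Z$ be a
resolution of the normalization of $\operatorname{Spec}O$ in $\mathbb K$,
on which the preimage of $\Delta$ has simple normal crossings. The letter
$D$ will denote a component of this preimage. It is either exceptional, or
a formal disc meeting one exceptional curve. By Lemma \ref{elem}, the
vectors $\vec H$ with $H\in E_q$ span a trivial bundle
$\cT_q\subset\mathbb K^k$ on $Z$. We assume $q\ge1$.

We encode a decreasing $\mathbb Z$-filtration of $(\C^k)^*$ by its order
function $\nu$. It consists of a flag together with a strictly monotone
list of integer values. Given one filtration $\nu_D$ for each $D$, let
$\cE(\nu)\subset\mathbb K^k$ be the sheaf of vectors $v$ which are regular
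off $\bigcup D$ and satisfy $\operatorname{ord}_D\gamma(v)\ge\nu_D(\gamma)$
for all $D$ and all nonzero $\gamma\in(\C^k)^*$. Two flags always have a
common adapted basis, so $\cE(\nu)$ is a vector bundle. We say that two
sequences of bundles in $\mathbb K^k$ are at \emph{bounded distance} if
each is contained in the other twisted by $C\sum D$. Slopes of a bundle on
a curve are its Harder--Narasimhan slopes.

\smallskip
\emph{Step 1. There are filtrations $\nu^q$ such that $\cE(\nu^q)$ is at
bounded distance from $\cT_q$, agrees with it off the exceptional curves,
and has bounded slopes on each exceptional curve.}

If $D$ is not exceptional, let $e$ be the order of its inertia group, which
splits $(\C^k)^*$ into eigenspaces $W_0,\dots,W_{e-1}$. By \eqref{local},
$\cT_q$ is given along $D$ by the filtration split by these eigenspaces,
with value $0$ on $W_0$ and $e(q-1)+n$ on $W_n$ for $n>0$. Its flag does
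not depend on $q$.

If $D$ is exceptional, choose $w,u\in\mathbb K$ with $w$ a uniformizer at
$D$ and $u|_D$ nonconstant. The completion of $\mathbb K$ at $D$ is
$\C(D)((w))$. Differentiate a basis of $\cT_q$ fewer than $k$ times by
$w\p_w$ and $\p_u$. By Lemma \ref{wronsk}(ii), the lattice spanned by the
resulting vectors is given by a filtration, which we take as $\nu_D^q$.

Since $\p_x$ and $\p_y$ map $E_q$ into $\Delta^{-1}E_q$, these vectors are
sections of $\cT_q$ with poles bounded by a fixed divisor. This gives the
bounded distance. It also shows that a fixed twist of $\cE(\nu^q)|_D$ is
generically generated by global sections, so the slopes are bounded below.
The degree is bounded because of the bounded distance. So the slopes are
bounded above as well.

\smallskip
\emph{Step 2. Slopes are governed by linear forms in the values of $\nu$.}

For any $\nu$ and any exceptional $D$, we have
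\[
\cE(\nu)|_D=\bigoplus_n\cE_n\otimes\OO(-nD)|_D.
\]
Here $\cE_n$ is the trivial bundle with fiber $(\gr^n\nu_D)^*$, modified at
each crossing point according to the filtration induced by the neighboring
component. Call a subbundle of one of these summands \emph{constant} if it
generically comes from a subspace of this fiber. If the flags are fixed,
the degree of a constant subbundle is a linear form in the values of $\nu$.
Its coefficients are integers bounded in terms of $k$ and $Z$.

The trivial connection on $\cE_n$ has logarithmic poles at the crossings.
If two consecutive slopes differ by more than $\deg\Omega^1_D(\log)$, the
corresponding Harder--Narasimhan subbundle has zero second fundamental
form, and so it is constant. Hence the largest slope of $\cE(\nu)|_D$
exceeds the largest ratio of degree to rank of a constant subbundle by at
most $C$, uniformly in $\nu$. The same holds for the dual bundle. (Compare
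the treatment of multifiltered spaces in \cite{FW}.)

\smallskip
\emph{Step 3. Up to $O(1)$, the filtrations $\nu^q$ depend linearly on
$q$.}

For given $q$, keep the flags of $\nu^q$ and regard the values as real
unknowns, subject to the following conditions:
\begin{itemize}
\item the values are weakly monotone along each flag;
\item on a nonexceptional $D$ they are $0$ on $W_0$ and $e$ on the other
$W_n$;
\item the linear forms of Step 2, for the bundle and for its dual, are
$\le0$.
\end{itemize}
Only finitely many systems of linear inequalities arise in this way. By
Step 1, $\nu^q/q$ satisfies its system up to $O(1/q)$. By Farkas' lemma, an
inconsistent system stays inconsistent when its constant terms are slightly
perturbed. So for some $q$ the system has a solution, and hence a rational
solution $\bar\nu$. Fix these flags and this solution.

For $N\ge1$, let $\tilde\nu^N$ have these flags and strictly monotone
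integer values equal to $N\bar\nu+O(1)$. By Step 2, $\cE(\tilde\nu^N)$ has
bounded slopes on the exceptional curves. View a basis vector of $\cT_N$ as
a rational section of $\cE(\tilde\nu^N)$, and let $n_D$ be its order along
$D$. Then $n_D\ge-C$ if $D$ is not exceptional. If $D$ is exceptional, we
get a nonzero section of $\cE(\tilde\nu^N)(-\sum n_{D'}D')|_D$, so
$(\sum n_{D'}D')\cdot D\le C$. The inverse of the intersection matrix of
the exceptional curves has nonpositive entries. It follows that
$n_D\ge-C$ for all $D$.

The same argument applies to the duals, so $\cT_N$ and $\cE(\tilde\nu^N)$
are at bounded distance. Thus, as functions on $(\C^k)^*\setminus\{0\}$,
\begin{equation}\label{nulin}
\nu_D^N=\tilde\nu_D^N+O(1).
\end{equation}

\smallskip
\emph{Step 4. Computation of $\ell_q$.}

For each branch of $\Delta$, choose a nonexceptional $D$ above it, with
uniformizer $t\in\mathbb K$, and let $D'$ be the exceptional curve that $D$
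meets. Let $S:=\bigoplus_{n>0}W_n$, with a basis of vectors
$\gamma_a\in W_{n_a}$. By \eqref{local}, the functions
\[
H\mapsto\bigl(\gamma_a(\vec H)/\Delta^{q-1}t^{n_a}\bigr)\big|_D
\]
are linear coordinates on $\bar E_q$ over the function field of $D$. In
these coordinates, $\p_y:\bar E_q\to\bar E_{q-1}$ is diagonal with entries
$(q-1+n_a/e)\Delta_y$.

Let $o_q(D)$ be the least order at $D\cap D'$ of a maximal minor of these
coordinates on $\bar E_q$. Passing from $O/\Delta$ to its normalization
changes the colength in \eqref{lq} by a bounded amount, because the
conductor and the ranks are fixed. Hence, up to $O(1)$, $\ell_q$ is a fixed
rational linear combination of $q$ and the numbers $o_q(D)$.

For a filtration $\nu$, put $|\nu|:=\sum_nn\dim\gr^n_\nu S$. Since $S$
belongs to the flag of $\nu^q_D$, the maximal minors of $(\gamma_a)$ on
$\cE(\nu^q)$ generate $\OO(-|\nu_D^q|D-|\nu^q_{D'}|D')$ near $D\cap D'$. By
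Step 1, the corresponding fractional ideal for $\cT_q$ lies between the
twists of this one by $\pm CD'$. So $o_q(D)$ equals $|\nu_{D'}^q|$ plus a
fixed integer multiple of $q$, up to $O(1)$. By \eqref{nulin}, it is a
rational multiple of $q$ up to $O(1)$. Together with Lemma \ref{nablem},
this proves that $d_q=cq+O(1)$ with $c=c(x,y)\in\mathbb Q$.

\smallskip
\emph{Step 5. Positivity.}

The covariants with coefficients in $(A/\m^N)^*$ are the twisted sections
of the subbundle
\begin{equation}\label{ndef}
\cN^N:=\ker\bigl((A/\m^N)^*\otimes\OO\to(A/\m^N)^*\otimes\OO(1)\bigr)
\end{equation}
on $\PP^1$, where the map is dual to $\{\alpha x+\beta y,-\}$. By
Lemma \ref{covlem}, their union has the form
\begin{equation}\label{split}
\cN\cong\bigoplus_i\OO(-j_i),\qquad j_i\ge0,\qquad\#\{i:j_i<q\}=d_q.
\end{equation}
Lemma \ref{ylem} gives $\rk\cN^N\ge\lfloor N/C\rfloor$, and \eqref{ndef}
gives $\deg\cN^N\ge-\dim A/\m^N\ge-CN^2$. So at least half of the summands
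of $\cN^N$ have degree at least $-CN$. Hence $c>0$. \qed

\section{Proof of Theorem \ref{mtt}(i)}
Filter the invariant polynomials of degree $n$ on $A/\m^N$ by their order
of vanishing along the plane $\langle x,y\rangle$. If $\Phi$ has order $p$,
let $\Phi_p(b,a)$ be the coefficient of $\epsilon^p$ in
$\Phi(b+\epsilon a)$, where $b=\alpha x+\beta y$. Invariance means that
\[
d\Phi_{b+\epsilon a}(\{h,b\}+\epsilon\{h,a\})=0\quad\text{for all }h\in A.
\]
The coefficient of $\epsilon^{p-1}$ shows that $\Phi_p(b,-)$ is constant in
the directions $\{b,A\}$. Thus $\Phi_p$ is a section of
$(\Sym^p\cN^N)(n-p)$. Summing over $p$, letting $N\to\infty$, and using
\eqref{split}, we obtain
\[
\sum_nh_ns^n\le(1-s)^{-2}\prod_i(1-s^{j_i+1})^{-1},
\]
which is the first assertion. Put $s=e^{-\tau}$. By Theorem \ref{linthm}
and summation by parts, the logarithm of the right side is at most
$c\pi^2/(6\tau)+O(\log(1/\tau))$. Taking $\tau=\pi\sqrt{c/(6n)}$ gives the
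second assertion. \qed

\section{Proof of Theorem \ref{mtt}(ii)}
\subsection{Linearizing the Hamiltonian action}
For $b\in\m$, let $J_b$ be the ideal generated by $\{A,b\}$. By Nakayama's
lemma, the condition $\m^{K-1}\subseteq J_b$ is an open condition on
$b$ modulo $\m^K$. For large $K$ it fails only in codimension at least two.
This is Tougeron's argument \cite{To}. By Bertini's theorem, each jet has a
representative with an isolated critical point, and this representative
satisfies the condition for a larger $K$. So the codimension of the bad
locus increases without bound.

Fix such a $K$ with $\dim U\ge4$, and let $U^\circ\subset U$ be the open set
where the condition holds. If $x\in U^\circ$, then $A/xA$ is generically
reduced and Cohen--Macaulay, hence reduced. So general pairs in $U$ are
admissible.

For a derivation $\eta$ of $A$, define $\dv\eta\in A$ by
$L_\eta\omega=(\dv\eta)\omega$. Thus $\dv(a\{h,-\})=\{h,a\}$. Let
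$b\in U^\circ$. If $\eta(b)=\{h,b\}$, then $\eta-\{h,-\}$ kills $b$. As $db$
does not vanish off $o$ and $A$ is normal, $\eta-\{h,-\}=a\{b,-\}$ for some
$a\in A$, and so $\dv\eta\in\{b,A\}$. We obtain a well-defined map
\begin{equation}\label{gm}
\nabla_b:J_b/\{b,A\}\to A/\{b,A\},\qquad\eta(b)\mapsto\dv\eta.
\end{equation}
For $b=x$, taking $\eta=\delta H\p_x$ shows that it extends the map
$\nabla:\Lambda_1\to Y$ of \S\ref{ss:basic}. In particular, that connection
does not depend on $y$.

Let $I_{n,N}$ be the space of homogeneous polynomials $G(b,a)$ of degree
$n$ on $U\times A/\m^N$ such that $G(b,a+\{b,h\})=G(b,a)$ for all $h\in A$.

\begin{proposition}\label{linprop}
If $X$ is not Kleinian, then $\dim I_{n,N}\le(nN)^Ch_n$ for all $n\ge1$ and
$N\ge K$.
\end{proposition}
\begin{proof}
Let the elements $z_i$ generate $\m$. For $a\in\m^p$ with $p\ge K-1$, write
$a=\sum a_i\{z_i,b\}$ with $a_i\in\m^{p-K+1}$. Then $\nabla_ba$ is
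represented by $\sum\{z_i,a_i\}\in\m^{p-K+1}$. Locally on $U^\circ$, the
$a_i$ can be chosen linear in $a$, and regular in $b$ modulo each power of
$\m$. Therefore the series
\[
\Psi_b(g):=\sum_{j\ge1}\frac1{j!}(-\nabla_b)^{j-1}(g^j),\qquad g\in\m^K,
\]
converges, and its class modulo $\{b,A\}$ is independent of the choices.
That class is homogeneous of degree one in $(b,g)$. For fixed choices,
changing $g$ by an element of $\m^p$ changes $\Psi_b(g)-g$ by an element of
$\m^{p+1}$. So $\Psi_b$ induces a polynomial automorphism of $\m^K/\m^N$.

A Hamiltonian $h\in\m^K$ acts on $b+g\in U\oplus\m^K=\m$ by $\dot b=0$ and
$\dot g=\{h,b\}+\{h,g\}$. The derivative of $\Psi_b(g)$ is
\[
\sum_{j\ge1}(-\nabla_b)^{j-1}
\Bigl(\frac{g^{j-1}\{h,b\}}{(j-1)!}+\frac{\{h,g^j\}}{j!}\Bigr).
\]
By \eqref{gm}, $\nabla_b(g^j\{h,b\})=\{h,g^j\}$. So the sum telescopes to
$\{h,b\}$, which is zero modulo $\{b,A\}$.

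For $G\in I_{n,N}$, consider $G(b,a_0+\Psi_b(g))$, where
$a_0\in\C\oplus U$. It is independent of the choices and regular for
$b\in U^\circ$. Since $U\setminus U^\circ$ has codimension at least two, it
is a polynomial of degree $n$ in $(b,g,a_0)$. It determines $G$. Its
coefficients with respect to $a_0$ lie in the space $W$ of
$\m^K$-invariant polynomials of degree at most $n$ on $\m/\m^N$. Hence
$\dim I_{n,N}\le(n+1)^C\dim W$.

It remains to take invariants of the finite-dimensional Lie algebra
$\mathfrak u:=\m/\m^K$. Since $X$ is not Kleinian, it is not canonical, so
$\omega$ has a pole along some exceptional curve. The valuation $v$ of this
curve satisfies $v(\{f,g\})\ge v(f)+v(g)$, and by Chevalley's lemma it
defines the $\m$-adic topology. So $\m$ acts on $A/\m^N$ by strictly
triangular matrices. Consequently, a product of more than
$M:=n\dim A/\m^N$ elements of $\mathfrak u$ kills $W$.

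Every nonzero submodule of $W$ therefore meets $W^{\mathfrak u}$. Apply all
Poincar\'e--Birkhoff--Witt monomials of degree at most $M$, followed by a
linear projection onto $W^{\mathfrak u}$. This embeds $W$ into a sum of at
most $(M+1)^{\dim\mathfrak u}$ copies of $W^{\mathfrak u}$. Finally,
$\dim W^{\mathfrak u}\le(n+1)h_n$.
\end{proof}

\subsection{Extending the filtration of covariants}
Let $\PP^r$ be the space of lines in $U$, so that $r\ge3$. Formula
\eqref{ndef}, with $b\in U$ in place of $\alpha x+\beta y$, defines sheaves
$\cN^N\subset\cN$ on $\PP^r$. On the very general line $L$ spanned by $x$
and $y$, they restrict to the bundles considered before. Put $c:=c(x,y)$,
and let $\cN_{\le q}\subset\cN|_L$ be the sum of the summands in
\eqref{split} with $j_i\le q$. The fiber of $\cN_{\le q}$ at a point
depends on the direction of $L$, but we now show that it does so only in
bounded rank.

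\begin{proposition}\label{extprop}
There is an increasing sequence of saturated subsheaves
$\cM_q\subseteq\cN^{Cq}$ on $\PP^r$ such that, for large $q$:
\begin{enumerate}
\item[(i)] $\rk\cM_q=cq+O(1)$;
\item[(ii)] all summands of $\cM_q|_L$ have degree at least $-q-C$;
\item[(iii)] all summands of $(\cN/\cM_q)|_L$ have negative degree.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cM_q$ be the saturated subsheaf whose fiber at a general point is
spanned by the fibers of $\cN_{\le q}$ for all general lines through that
point. Then $\cM_q|_L\supseteq\cN_{\le q}$.

Fix a very general $x$. Apply \S\ref{ss:basic} over the field $F:=\C(U)$,
with $y$ the generic element of $U$. We identify $Y$ with the completed
extension of scalars of $A/\{x,A\}$. For $z\in U$, let $\p$ be the
derivation of $F$ in the direction $z$, acting coefficientwise on
$A\widehat\otimes F$. Then $\p':=\p-z\p_y$ kills $x$ and $y$. In the
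notation of \eqref{local}, it differs from $\p'(\Delta)\p_\Delta$ by a
derivation of the coefficient field, so $\p'E_q\subseteq E_{q-1}$. Moreover,
\[
\p(\delta H)=\{x,zH\}+\delta\,\p'H.
\]
Together with \eqref{lq}, this gives
$\p\Lambda_q\subseteq\Lambda_{q-1}\subseteq x^{-C}\Lambda_q$.

Apply Lemma \ref{wronsk}(i) to a basis of $\Lambda_q$. We obtain a lattice
$\Lambda_q'$ \emph{defined over $\C$} with
$x^C\Lambda_q\subseteq\Lambda_q'\subseteq\Lambda_q$. By \eqref{gm}, the
subspace $\nabla^q\Lambda_q'$ is also defined over $\C$. It has codimension
at most $d_q+C$ in $Y$. By \eqref{lq} and Lemmas \ref{ylem} and
\ref{nablem}, it contains the image of $\m^{Cq}$. By Lemma \ref{covlem}, it
is killed by the fiber of $\cN_{\le q-1}$ for every general line through
$x$. This proves (i) and the inclusion $\cM_q\subseteq\cN^{Cq}$.

For (ii) we differentiate, as in the proof of the Grauert--M\"ulich theorem
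\cite{OSS}. Regard the covariants of degree $q$ as polynomials in
$\alpha,\beta$ which depend rationally on $(x,y)\in U\times U$. The vector
fields
\[
(\dot x,\dot y)=(\beta z,-\alpha z),\qquad z\in U,
\]
fix the point $\alpha x+\beta y$ and turn the line in all directions. So the
iterated derivatives of the covariants along these fields generically span
$\cM_q$. Each round of differentiation raises the degree in $\alpha,\beta$
by one. It also raises the rank of the span, until $\cM_q$ is reached. By
(i), at most $C$ rounds are needed. So $\cM_q|_L(q+C)$ is generically
generated by global sections, which proves (ii).

It follows that $\cN_{\le q}\subseteq\cM_q|_L\subseteq\cN_{\le q+C}$. Both
$\cN_{\le q+C}/\cN_{\le q}$ and its subbundle $\cM_q|_L/\cN_{\le q}$ have
bounded rank, and their summands have degree $-q+O(1)$. So their quotient
has summands of degree at least $-q-C$ and of average degree $-q+O(1)$. As
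its rank is bounded, all these degrees are $-q+O(1)$. This proves (iii).
\end{proof}

\subsection{Two inequalities for sheaves}
For a torsion-free sheaf $\cE$ of rank $\rho$ on a smooth projective
surface, put
\[
\disc\cE:=(c_1(\cE)/\rho)^2-2\ch_2(\cE)/\rho.
\]
This is unchanged by tensoring with a line bundle. If the surface is
$\PP^2$, or a blow-up of $\PP^2$ away from $L$, and $\cE$ is locally free
near $L$, let $\var\cE$ be the variance of the degrees $a_i$ of the
summands of $\cE|_L$. On $\PP^2$, restriction to $L$ gives
$h^0(\cE(l))\le\sum h^0(\OO(a_i+l))$. For $l\gg0$, the Riemann--Roch formula
turns this into
\begin{equation}\label{bog}
\ch_2(\cE)\le\tfrac12\sum a_i^2,\qquad\text{that is,}\qquad
\disc\cE+\var\cE\ge0.
\end{equation}

\begin{lemma}\label{blow}
If $f$ is a sequence of point blow-ups of a smooth projective surface, and
$\cE'$ is a vector bundle on its source, then
$\disc(f_*\cE')^{**}\le\disc\cE'$.
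\end{lemma}
\begin{proof}
It suffices to treat one blow-up, with exceptional curve $D$. Let
$\cE:=(f_*\cE')^{**}$. After twisting by a multiple of $D$, we have
$c_1(\cE')=f^*c_1(\cE)+tD$ with $0\le t<\rho$. The inequality
$\chi(\cE')\le\chi(f_*\cE')\le\chi(\cE)$ reads
$2\ch_2(\cE')+t\le2\ch_2(\cE)$. Hence
$\disc\cE-\disc\cE'\le t^2/\rho^2-t/\rho\le0$.
\end{proof}

\begin{lemma}\label{morse}
Let $\cW$ be a saturated subsheaf of a finite direct sum $\cS$ of line
bundles on $\PP^r$, and let $L\subset\PP^2\subset\dots\subset\PP^r$ be a
general flag. Suppose that $(\cS/\cW)|_L$ has no summand of positive
degree, and that $\cW|_L$ has a filtration with quotients $\OO(a_i)$,
$a_i\le0$. Put $\mathsf d:=\frac12\sum a_i^2-\ch_2(\cW|_{\PP^2})$. Then,
for $n\ge0$,
\[
h^0(\cW(n))\ge\sum_ih^0(\PP^r,\OO(a_i+n))-\mathsf d\binom{n+r-2}{r-2}.
\]
\end{lemma}
\begin{proof}
For $p\ge2$, let $\psi_p(l):=(h^0-h^1)(\cW|_{\PP^p}(l))$. The restrictions
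of $\cS/\cW$ are torsion-free, so their negative twists have no sections.
Hence $H^1(\cW|_{\PP^p}(l))=0$ and $\psi_p(l)\ge0$ for $l<0$. For $p\ge3$,
the long exact sequence of a hyperplane section gives
\begin{equation}\label{psirec}
\psi_p(l)\ge\psi_p(l-1)+\psi_{p-1}(l).
\end{equation}
On $\PP^2$, restriction to $L$ gives
$h^2(\cW(l))\le\sum_{l'>l}h^1(\cW|_L(l'))\le\sum_ih^2(\OO(a_i+l))$. Also
$\chi(\cW(l))=\sum_i\chi(\OO(a_i+l))-\mathsf d$. Therefore
$\psi_2(l)\ge\sum_ih^0(\PP^2,\OO(a_i+l))-\mathsf d$. Use this for
$0\le l\le n$, and sum by means of \eqref{psirec}.
\end{proof}

\subsection{Counting sections}
Fix $\tau>0$ and an integer $J\ge1$, and set
\[
\xi_j:=\frac{c}{e^{\tau j}-1},\qquad\theta:=\sum_{j=1}^Jj\xi_j.
\]
Let $n\to\infty$, and put $T:=\lfloor\sqrt{n/(\theta+1)}\rfloor$. Implied
constants may now depend on $\tau$ and $J$. Choose $N=O(T)$ with
$\cM_{JT}\subseteq\cN^N$, and let $V:=(A/\m^N)^*$. Put $\cA_0:=0$ and
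$\cA_j:=\cM_{jT}(-1)$ for $1\le j\le J$. Let
\[
\cW\subseteq\cS:=\bigoplus_{p\le\theta T}\Sym^pV\otimes\OO(-p)
\]
be the saturation of the span of the products
$\cA_1^{\lambda_1}\cdots\cA_J^{\lambda_J}$ with
$\sum j\lambda_j\le\theta T$. Sections of $\cS(n)$ are polynomials of
degree $n$ on $U\times A/\m^N$. Since $\cM_{JT}\subseteq\cN^N$, we have
\begin{equation}\label{incl}
H^0(\cW(n))\subseteq I_{n,N}.
\end{equation}

Restrict to a general plane $\PP^2\supset L$. There $\cA_J$ and $\cW$ are
reflexive, hence locally free. Choose a sequence $f$ of blow-ups away from
$L$ such that the saturations of the $\cA_j$ in $f^*\cA_J$ are subbundles.
Let $\cG_1,\dots,\cG_J$ be the successive quotients. Write
\[
\rho_j:=\rk\cG_j,\qquad c_1(\cG_j)/\rho_j=s_j[L]+\varepsilon_j,
\]
where $\varepsilon_j$ is a rational combination of exceptional curves. The
intersection form is negative definite on such combinations; we write
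$\|\varepsilon\|^2:=-\varepsilon^2$. By Proposition \ref{extprop},
$\rho_j=cT+O(1)$, and the summands of $\cG_j|_L$ have degrees in
$[-jT-C,0]$. We claim that
\begin{equation}\label{gest}
\var\cG_j,\quad\disc\cG_j,\quad\|\varepsilon_j\|^2
\qquad\text{are all }O(T^2).
\end{equation}
The first estimate is clear. By Lemma \ref{blow} and \eqref{bog}, it implies
$\disc\cG_j\ge-O(T^2)$. Next, by \eqref{ndef} and
Proposition \ref{extprop}(iii), the summands of
$(V\otimes\OO/\cM_{JT})|_L$ have degree $0$ or $1$. Applying \eqref{bog} to
this quotient gives $\ch_2(\cM_{JT})\ge-\frac12\dim V$, and so
$\ch_2(\cA_J)\ge-O(T^2)$. Hence
\[
\sum_j\rho_j\bigl(\|\varepsilon_j\|^2+\disc\cG_j\bigr)
=\sum_j\rho_js_j^2-2\ch_2(\cA_J)\le O(T^3).
\]
Since $c>0$, this proves \eqref{gest}.

On the blow-up, the same products span a subbundle $\cW'$ of the symmetric
algebra of $f^*\cA_J$. We have $(f_*\cW')^{**}=\cW|_{\PP^2}$, and $\cW'$ is
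filtered with quotients
\[
\cG_\lambda:=\bigotimes_{j=1}^J\Sym^{\lambda_j}\cG_j,\qquad
\sum_jj\lambda_j\le\theta T.
\]
Let $\rho:=\rk\cW$, and give $\lambda$ the probability
$\rk\cG_\lambda/\rho$. By Stirling's formula, uniformly in $\lambda$,
\[
\log\rk\cG_\lambda=T\sum_j\varphi(\lambda_j/T)+o(T),\qquad
\varphi(\xi):=(\xi+c)\log(\xi+c)-\xi\log\xi-c\log c.
\]
The function $\varphi$ is strictly concave and $\varphi'(\xi_j)=\tau j$. So
$(\xi_j)$ is the unique point of the simplex
$\{u_j\ge0,\ \sum ju_j\le\theta\}$ at which $\sum\varphi(u_j)$ is maximal.
There are only polynomially many $\lambda$. Therefore $\lambda/T$ tends to
$(\xi_j)$ in probability, and
\begin{equation}\label{lln}
\log\rho=T\sum_j\varphi(\xi_j)+o(T),\qquad
\mathbb E(\lambda_j-\mathbb E\lambda_j)^2=o(T^2).
\end{equation}

Let the $a_i$ be the degrees of the summands of all the $\cG_\lambda|_L$,
so that $-\theta T^2-O(T)\le a_i\le0$. The bundle $(\cS/\cW)|_L$ is
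filtered by tensor products of symmetric powers of the $\cG_j|_L$ and of
$(V\otimes\OO/\cM_{JT})(-1)|_L$. So it has no positive summand, and
Lemma \ref{morse} applies.

In its notation, $2\mathsf d/\rho$ is the variance of the $a_i$ plus
$\disc\cW|_{\PP^2}$. Bound the latter by $\disc\cW'$, using
Lemma \ref{blow}, and expand both terms along the filtration. The
contributions of the $s_j$ cancel, leaving
\[
\frac{2\mathsf d}{\rho}\le\mathbb E(\var\cG_\lambda+\disc\cG_\lambda)
+\mathbb E\Bigl\|\sum_j(\lambda_j-\mathbb E\lambda_j)\varepsilon_j\Bigr\|^2.
\]
By the splitting principle, both $\var$ and $\disc$ are additive on tensor
products, and passing from $\cG_j$ to $\Sym^{\lambda_j}\cG_j$ multiplies
them by $\lambda_j(\lambda_j+\rho_j)/(\rho_j+1)=O(T)$. So by \eqref{gest}
the first expectation is $O(T^3)$. By \eqref{gest} and \eqref{lln}, the
second is $o(T^4)$. Thus $\mathsf d\le o(\rho T^4)$.

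Since $n+a_i\ge T^2-O(T)$ and $n=O(T^2)$, Lemma \ref{morse} gives
\[
h^0(\cW(n))\ge\rho\,T^{2r}\bigl(1/r!-o(1)\bigr)\ge\rho
\]
for large $n$. By \eqref{incl}, \eqref{lln}, and Proposition \ref{linprop},
\[
\liminf_{n\to\infty}\frac{\log h_n}{\sqrt n}\ge
\frac{\sum_j\varphi(\xi_j)}{\sqrt{\theta+1}}
=\frac{\tau\theta-c\sum_{j\le J}\log(1-e^{-\tau j})}{\sqrt{\theta+1}}.
\]
Let $J\to\infty$ and then $\tau\to0$. Then $\theta\sim c\pi^2/(6\tau^2)$,
and the numerator is asymptotic to $c\pi^2/(3\tau)$. So the right side
tends to $\pi\sqrt{2c/3}$. This proves Theorem \ref{mtt}(ii), and with it
Theorem \ref{mt}. \qed

\section{Proof of Theorem \ref{conethm} and Corollary \ref{cicor}}
Let $\Gamma:=\operatorname{Proj}\gr_\m A$. The blow-up of $\m$ is smooth,
with exceptional curve $\Gamma$. Let $\omega$ have order $-\kappa-1$ along
$\Gamma$. By adjunction, $K_\Gamma=\OO_\Gamma(\kappa)$, so
$2g-2=\kappa k$. If $\kappa<0$, then $g=0$, $k=2$, and $X$ has type $A_1$,
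where the formula gives $1=\mu$. So assume that $\kappa\ge0$. Then $X$ is
not Kleinian, and we may compute $c(X)$ from a very general pair $x,y$.

Filter $A$ by the order along $\Gamma$. The associated graded algebra $B$
is a subalgebra of $\bigoplus_mH^0(\OO_\Gamma(m))$, with equality in large
degrees. The induced bracket of a nonzero $b\in B_1$ with $h\in B_j$ is
$b^{j+1}d(h/b^j)\in B_{j+\kappa+1}$. It vanishes only for $h\in\C b^j$. We
keep the names $x,y$ for their leading terms, which are general elements of
$B_1$. For $m=j+\kappa+1$ with $j\ge0$, we get an exact sequence of vector
bundles on the pencil,
\[
0\to\OO(-j-1)\to B_j\otimes\OO(-1)\to B_m\otimes\OO\to\mathcal Y_m\to0.
\]
Put $\mathcal Y_m:=B_m\otimes\OO$ for $m\le\kappa$. For large $m$, the
bundle $\mathcal Y_m$ has rank $\varrho:=k(\kappa+1)+1=2g-1+k$ and degree
$(k-1)m+O(1)$. Put $\sigma:=(k-1)/\varrho$.

\begin{lemma}\label{balanced}
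Every summand of $\mathcal Y_m$ has degree $\sigma m+O(1)$.
\end{lemma}
\begin{proof}
The map $u=y/x:\Gamma\to\PP^1$ has degree $k$ and is unramified over
$\infty$. It has $2g-2+2k=\varrho+k-1$ branch points, all simple. So its
monodromy group is $S_k$.

Suppose that $H\in B_{j+q-1}\setminus\C[x,y]$ has all its derivatives of
order less than $q$ in $B$. Then $f:=H/x^{j+q-1}$ and its first $q-1$
derivatives in $u$ are regular over $u\ne\infty$, and $f\notin\C(u)$. The
standard representation of $S_k$ is irreducible, so the differences of the
branches $f_1,\dots,f_k$ span a space of dimension $k-1$. Let $\mathrm{Wr}$
be the Wronskian of a basis. Then $\mathrm{Wr}^2$ is a nonzero rational
function of $u$. It is regular away from the branch points and $\infty$,
and $\mathrm{Wr}=O(|u|^{(k-1)(m+q)})$ at $\infty$.

At a branch point interchanging $f_1$ and $f_2$, there is a basis
consisting of $f_1-f_2$ and $k-2$ holomorphic functions. The difference
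$f_1-f_2$ vanishes to order at least $q-\frac12$, so $\mathrm{Wr}$ has
order at least $q-k$. Counting zeros and poles gives
\[
(\varrho+k-1)(q-k)\le(k-1)(m+q),\qquad\text{and so}\qquad q\le\sigma m+C.
\]

Now let $q>\sigma m+C$. Then every $H\in B_{j+q-1}$ whose derivatives of
order less than $q$ lie in $B$ is a polynomial in $x,y$, and so
$\p_x^qH\in\p_yB_j$. The proof of Lemma \ref{covlem} applies to $B$ degree
by degree; here Lemma \ref{poinc} is replaced by Euler's formula
$H=(xh+ya)/(\deg h+1)$. It shows that the global sections of
$\mathcal Y_m^*(q-1)$ span the fiber at $x$. Hence all summands of
$\mathcal Y_m$ have degree at most $\sigma m+C$. The rank is bounded and
the average degree is $\sigma m+O(1)$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conethm}]
For each nonzero $b$ in the pencil, the centralizer of its leading term in
$B$ is spanned by the leading terms of the powers of $b$. Hence
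$\gr\{b,A\}=\{b,B\}$. So the bundle $\cN$ of \eqref{split} has an increasing
filtration with quotients $\mathcal Y_m^*$. By Lemma \ref{balanced},
$\mathcal Y_m^*(q-1)$ has no $H^1$ if $\sigma m\le q-C$, and no $H^0$ if
$\sigma m\ge q+C$. Therefore
\[
h^0(\cN(q-1))=\sum_{\sigma m\le q}\varrho\,(q-\sigma m)+O(q)
=\frac{\varrho\,q^2}{2\sigma}+O(q).
\]
By \eqref{split}, the left side is $d_1+\dots+d_q=c(X)q^2/2+O(q)$. Thus
$c(X)=\varrho/\sigma=\varrho^2/(k-1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cicor}]
Here $\kappa=e_1-2$, so $\varrho=k(e_1-1)+1$. The Milnor number is
$\mu=k(e_1^2-e_2-e_1+1)-1$; see \cite{GH}. Substituting these into
$\varrho^2/(k-1)-\mu$ gives the stated formula. If $p=2$, then
$k-1=e_1+e_2$, and the difference equals $ke_2^2/(k-1)>0$. If $p\ge3$, then
$e_2\ge e_1$, and the difference is again positive. The last statement
follows from Theorem \ref{mt}.
\end{proof}

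\begin{thebibliography}{OSS}
\bibitem[Br]{Br} E.~Brieskorn, \emph{Die Monodromie der isolierten
Singularit\"aten von Hyperfl\"achen}, Manuscripta Math. \textbf{2} (1970).
\bibitem[Ca]{Ca} B.~Cadorel, \emph{Generalized algebraic Morse inequalities
and jet differentials}, arXiv:1912.03952.
\bibitem[CV]{CV} O.~Chalykh and A.~Veselov, \emph{Commutative rings of
partial differential operators and Lie algebras}, Comm. Math. Phys.
\textbf{126} (1990).
\bibitem[De]{De} J.-P.~Demailly, \emph{Holomorphic Morse inequalities and
the Green--Griffiths--Lang conjecture}, arXiv:1011.3636.
\bibitem[ES1]{ES1} P.~Etingof and T.~Schedler, \emph{Zeroth Poisson homology
of symmetric powers of isolated quasihomogeneous surface singularities},
arXiv:0907.1715. Section numbers refer to the version of July 2009.
\bibitem[ES2]{ES2} P.~Etingof and T.~Schedler, \emph{Poisson traces and
$D$-modules on Poisson varieties}, Geom. Funct. Anal. \textbf{20} (2010).
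\bibitem[ES3]{ES3} P.~Etingof and T.~Schedler, \emph{Poisson traces for
symmetric powers of symplectic varieties}, arXiv:1109.4712.
\bibitem[ES4]{ES4} P.~Etingof and T.~Schedler, \emph{Coinvariants of Lie
algebras of vector fields on algebraic varieties}, arXiv:1211.1883.
\bibitem[ES5]{ES5} P.~Etingof and T.~Schedler, \emph{Invariants of
Hamiltonian flow on locally complete intersections}, arXiv:1401.5042.
\bibitem[FW]{FW} G.~Faltings and G.~W\"ustholz, \emph{Diophantine
approximations on projective spaces}, Invent. Math. \textbf{116} (1994).
\bibitem[Ga]{Ga} M.~Garay, \emph{An isochore versal deformation theorem},
Topology \textbf{43} (2004).
\bibitem[GH]{GH} G.-M.~Greuel and H.~Hamm, \emph{Invarianten quasihomogener
vollst\"andiger Durchschnitte}, Invent. Math. \textbf{49} (1978).
\bibitem[GL]{GL} R.~G\'erard and A.~H.~M.~Levelt, \emph{Invariants mesurant
l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations
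diff\'erentielles lin\'eaires}, Ann. Inst. Fourier \textbf{23} (1973).
\bibitem[OSS]{OSS} C.~Okonek, M.~Schneider, and H.~Spindler, \emph{Vector
bundles on complex projective spaces}, Birkh\"auser, 1980.
\bibitem[Se]{Se} A.~Seidenberg, \emph{Differential ideals in rings of
finitely generated type}, Amer. J. Math. \textbf{89} (1967).
\bibitem[To]{To} J.-C.~Tougeron, \emph{Id\'eaux de fonctions
diff\'erentiables}, Springer, 1972.
\end{thebibliography}
\end{document}
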